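\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Rigidity for two-point motions]{Stationary measures and rigidity for the two-point motion of affine expanding and contracting interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study pairs of orbits under random compositions of $x\mapsto Nx \pmod 1$ and the inverse branches of $x\mapsto Mx\pmod 1$. For all integers $M,N\ge2$ and nonnegative Lyapunov exponent we show that there is a unique absolutely continuous stationary measure, and we find its asymptotics at the diagonal. For zero exponent the measure is infinite and obeys a Darling--Kac law.

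For positive exponent we find a second phase transition, at an explicit arithmetic threshold. Up to and including the threshold there are exactly two ergodic stationary probability measures. Below it, every pair of orbits almost surely merges or equidistributes. Both ranges are optimal, and they are nonempty precisely for multiplicatively independent $M,N$.
\end{abstract}

\maketitle

\section{Introduction}

This article asks which statistics a pair of orbits of a simple iterated function system can have. Fix integers $M,N\ge2$ and let
\[
f_0(x)=Nx \pmod 1,\qquad f_i(x)=(x+i-1)/M,\quad 1\le i\le M,
\]
act on $[0,1)$. At each step $f_0$ is applied with probability $p_0\in(0,1)$ and every other map with probability $p_i=(1-p_0)/M$. Write $\nu$ for the resulting Bernoulli measure on $\Sigma=\{0,\dots,M\}^{\mathbb N}$. The composition $f^n_\omega=f_{\omega_{n-1}}\circ\dots\circ f_{\omega_0}$ has a constant slope $D_n=D_n(\omega)$. The Lyapunov exponent
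\[
L=p_0\ln N-(1-p_0)\ln M
\]
changes sign at $p_0=p_c:=\ln M/\ln(MN)$.

The \emph{two-point motion} is the Markov chain $z_n=(x_n,y_n)=(f^n_\omega(x),f^n_\omega(y))$. A measure $m$ on $[0,1)^2$ is \emph{stationary} if $m=\sum_ip_i(f_i\times f_i)_*m$. Lebesgue measure in any dimension is denoted by $\lambda$. Lebesgue measure $\lambda_\Delta$ on the diagonal $\Delta$ is always stationary. Put $\Delta_\eps=\{|y-x|<\eps\}$.

The system was introduced by Homburg and Kalle \cite{HK}. They proved synchronization for $L<0$ and intermittency for $L=0$. For $L>0$ they obtained an absolutely continuous stationary probability measure, and limit frequencies for almost every initial pair. Their finer results are an infinite stationary measure at $L=0$ and a power law for the mass of $\Delta_\eps$ at $L>0$. These require $M$ and $N$ to be multiplicatively dependent, that is, powers of one integer.

Our first theorem removes this hypothesis and sharpens the conclusions. Let
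\[
\phi(s)=p_0N^{-s}+(1-p_0)M^{s}.
\]
For $L>0$ let $\gamma$ be the positive solution of $\phi(\gamma)=1$, and for $L=0$ let $\gamma=0$. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ and $b/a$ are bounded.

\begin{theorem}\label{t:main}
Let $M,N\ge2$ and $0<p_0<1$. If $L\ge0$, then up to a scalar there is exactly one absolutely continuous $\sigma$-finite stationary measure $m^{(2)}$. Its density is bounded away from zero. It can be normalized so that, for each $\varphi\in L^1(m^{(2)})$ and $\nu\times\lambda$-almost all $(\omega,x,y)$,
\begin{equation}\label{e:ratio}
\lim_{n\to\infty}\frac{\sum_{i<n}\varphi(z_i)}{\max_{i\le n}\ln D_i}=\int\varphi\,dm^{(2)}.
\end{equation}
Furthermore, the following holds.
\begin{enumerate}[label=(\roman*)]
\item Suppose $L<0$. Then $\operatorname{diam}f^n_\omega([0,1))=O(D_n)$ almost surely, and $\lambda_\Delta$ is the only stationary probability measure.
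\item Suppose $L=0$. Then
\[
m^{(2)}\big([0,1)^2\setminus\Delta_\eps\big)\sim\frac{2\ln(1/\eps)}{\ln M\,\ln N}\qquad(\eps\to0).
\]
For $\varphi\in L^1(m^{(2)})$ and almost all $(x,y)$, the sums $n^{-1/2}\sum_{i<n}\varphi(z_i)$ converge in law to $\sqrt{\ln M\ln N}\,|Z|\int\varphi\,dm^{(2)}$, with $Z$ standard normal.
\item Suppose $L>0$. Then $\mu^{(2)}=L\,m^{(2)}$ is a probability measure, and
\[
\mu^{(2)}(\Delta_\eps)\asymp\begin{cases}\eps^\gamma,&\gamma<1,\\ \eps\ln(1/\eps),&\gamma=1,\\ \eps,&\gamma>1.\end{cases}
\]
The ratio of the two sides converges as $\eps\to0$ if $\gamma\ge1$ or if $M,N$ are multiplicatively independent. The density of $\mu^{(2)}$ is bounded if and only if $\gamma>1$.
\end{enumerate}
\end{theorem}

We compare the two main cases with earlier work.

\begin{description}
\item[\underline{$L=0$}] Infinite stationary measures for two-point motions go back to Baxendale and Stroock \cite{BS}. Goverse, Homburg and Lamb \cite{GHL} construct them for smooth circle endomorphisms with absolutely continuous noise, with upper and lower bounds of order $\ln(1/\eps)$. Their method gives no uniqueness and does not cover discrete noise. For Darling--Kac laws of one-point motions see Hata and Yano \cite{HY}.

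\item[\underline{$L>0$}] The analogue of the order $\eps^\gamma$ is proved in \cite{GHL} for $\gamma<1/2$. For multiplicatively dependent pairs, $\gamma$ is the exponent $-\ln\nu_1/\ln\kappa$ of \cite[Theorem 1.2]{HK}. The arXiv version of that theorem states the order $\eps^\gamma$ for all $L>0$, and part (iii) corrects this for $\gamma\ge1$. The inequality $\gamma>1$ is Pelikan's condition $p_0/N+(1-p_0)M<1$ from \cite{Pel}.
\end{description}

Theorem~\ref{t:main} leaves out singular stationary measures and exceptional initial pairs. Our second theorem decides, for $L>0$, exactly when these occur. With $v_\pi$ the $\pi$-adic valuation, put
\[
p_*=\max\Big\{\frac{v_\pi(M)}{v_\pi(MN)}\;;\;\pi\text{ a prime dividing }MN\Big\}.
\]
The number $p_c$ is a weighted mean of these ratios. So $p_*\ge p_c$, with equality precisely for multiplicatively dependent $M,N$. If some prime divides $M$ but not $N$, then $p_*=1$. For $(M,N)=(2,6)$ one has $p_c\approx0.279$ and $p_*=1/2$.

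\begin{theorem}\label{t:main2}
Suppose $L>0$.
\begin{enumerate}[label=(\roman*)]
\item If $p_0\le p_*$, then every stationary probability measure is a convex combination of $\lambda_\Delta$ and $\mu^{(2)}$. If $p_0>p_*$, then there are infinitely many mutually singular atomic stationary probability measures off the diagonal.
\item If $p_0<p_*$, then for \emph{all} $x,y\in[0,1)$ and $\nu$-almost all $\omega$, either $x_n=y_n$ for some $n$, or
\[
\frac1n\sum_{i<n}\delta_{z_i}\to\mu^{(2)}\quad\text{weakly}.
\]
The first alternative requires $y-x\in\Z[1/N]$. If $p_0\ge p_*$, then there is a pair $(x,y)$ for which both alternatives fail almost surely.
\end{enumerate}
\end{theorem}

For coprime $M,N$ this describes every stationary probability measure and every initial pair, for all $L>0$. The statement is in the spirit of the rigidity theorems of Rudolph \cite{Rud} and of Benoist and Quint \cite{BQ}, but no entropy is assumed and there is no homogeneous space. Without some arithmetic input, piecewise affine random systems can have atomic stationary measures, see Goverse and Kleptsyn \cite{GK}. We show that exchanging the order of expansions and contractions creates entropy in $y_n$ while leaving $x_n$ unchanged. We then apply Hochman's inverse theorem, adapting his scheme for self-similar measures \cite{Hoc}.

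Section~\ref{s:skew} constructs $m^{(2)}$ by inducing. Section~\ref{s:2point} completes the proof of Theorem~\ref{t:main}, and Section~\ref{s:rigid} proves Theorem~\ref{t:main2}. We close with the questions that remain open. An estimate on close returns to the diagonal is deferred to Appendix~\ref{s:A}.

\section{Skew product systems}\label{s:skew}

Probabilities and expectations are written $\PP$ and $\E$. A random initial point is always independent of $\omega$. Let $\F_n$ be generated by $z_0,\omega_0,\dots,\omega_{n-1}$, and let $\eta=(1_{\omega_n\ne0})_{n\ge0}$. Put $D_{t,n}=D_n/D_t$ and $d_n=y_n-x_n$. The discontinuity set of $f_0$ is $\mathcal C=\{j/N\,;\,1\le j<N\}$. For a word $w$ we write $f_w$ for the composition, read from left to right, and $D_w$ for its slope. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Denominators}
Let $Q_0=1$. Put $Q_{n+1}=MQ_n$ if $\omega_n\neq0$, and $Q_{n+1}=Q_n/\gcd(Q_n,N)$ if $\omega_n=0$. By induction and time reversal, for each prime $\pi$,
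\begin{equation}\label{e:Q}
v_\pi(Q_n)=\max_{0\le t\le n}\big(-v_\pi(D_{t,n})\big)\overset{\rm law}{=}\max_{0\le t\le n}\big(-v_\pi(D_t)\big).
\end{equation}
In particular $Q_nD_n$ is a positive integer. Note that $v_\pi(D_n)$ is a random walk with mean step $p_0v_\pi(MN)-v_\pi(M)$. The following is a variant of observations in \cite[Section 2]{HK}.

\begin{lemma}\label{l:unif}
Given $\eta$, the point $f^n_\omega(x)$ is uniformly distributed on $(D_nx+Q_n^{-1}\Z)\cap[0,1)$. If $x_0$ has law $\lambda$, then so does $x_n$ given $\eta$.
\end{lemma}

\begin{proof}
The maps $f_1,\dots,f_M$ together send $(u+Q^{-1}\Z)\cap[0,1)$ onto $(u/M+(MQ)^{-1}\Z)\cap[0,1)$, hitting each point once. Multiplication by $N$ maps $Q^{-1}\Z/\Z$ onto its subgroup of order $Q/\gcd(Q,N)$, with fibers of equal size. This gives the first claim by induction. The second holds because $f_0$ and the average of the $M$ contractions both preserve $\lambda$.
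\end{proof}

\begin{corollary}\label{c:onepoint}
Suppose $p_0\le p_*$. For $\varphi\in C([0,1])$ we have $\E\varphi(f^n_\omega(x))\to\int\varphi\,d\lambda$, uniformly in $x$. So $\lambda$ is the only stationary probability measure of the one-point motion.
\end{corollary}

\begin{proof}
If $\pi$ attains $p_*$, the walk $-v_\pi(D_t)$ has nonnegative mean and is unbounded above. By \eqref{e:Q}, $Q_n\to\infty$ in probability.
\end{proof}

\subsection{Inducing on the first discontinuity}
Consider the stopping times
\[
\tau=\min\{n\,;\,f^n_\omega\text{ is discontinuous on }[0,1)\},\qquad T=\min\{n\,;\,D_n>1\}.
\]
For $n<\tau$ the map $f^n_\omega$ is affine, so $d_n=D_nd_0$ and $D_n\le1$. Hence $\tau\le T$. The map $f^\tau_\omega$ has slope $D_\tau=ND_{\tau-1}\le N$ and at most $N$ intervals of continuity. Restarting the definition at time $\tau$ gives times $0=\tau_0<\tau_1<\cdots$, which cut $\omega$ into independent identically distributed \emph{blocks}. The single symbol $0$ is a block.

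For $\tau=n+1$ it is necessary that $f^n_\omega(0)$ lies in one of the $N-1$ intervals $(u-D_n,u)$, $u\in\mathcal C$. Each of these contains at most $D_nQ_n+1\le2D_nQ_n$ points of $Q_n^{-1}\Z$. So Lemma~\ref{l:unif} gives
\begin{equation}\label{e:cut}
\PP(\tau=n+1\mid\eta)\le2ND_n1_{T>n}.
\end{equation}
For $L\ge0$ the time $\tau$ is almost surely finite, and we define
\[
\hat\phi(s)=\E D_\tau^{-s},\qquad \hat L=\E\ln D_\tau,\qquad G(A)=\E\,\#\{0\le n<\tau\,;\,D_n\in A\}.
\]

\begin{lemma}\label{l:induce}
If $L<0$, then $\PP(\tau=\infty)>0$. If $L\ge0$, then $\hat\phi(s)<\infty$ for $s<\gamma+1$, and $\hat L>0$. Moreover, for $s<\gamma$ the integral below is finite and
\begin{equation}\label{e:mellin}
(1-\phi(s))\int t^{-s}\,dG(t)=1-\hat\phi(s).
\end{equation}
If $L>0$, then $\hat L=L\,\E\tau$ and $\hat\phi(\gamma)<1$.
\end{lemma}

\begin{proof}
Let $C_u$ be the event that $\omega_0,\dots,\omega_{u-1}$ are nonzero. On $C_u$ we have $\tau>u$, and \eqref{e:cut} gives $\PP(\tau<\infty\mid\eta)\le2NM^{-u}\sum_{n\ge u}D_{u,n}$. If $L<0$, the sum is almost surely finite and its law does not depend on $u$. Taking $u$ large proves the first claim.

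Let $L\ge0$. As $\phi(s)=\E D_1^{-s}$, every stopping time $S$ satisfies
\begin{equation}\label{e:dynkin}
\E D_{S\wedge n}^{-s}-1=(\phi(s)-1)\sum_{i<n}\E[D_i^{-s};S>i].
\end{equation}
For $s<0$ we have $\phi(s)>1$ and $D_{T\wedge n}\le N$, so $\sum_i\E[D_i^{-s};T>i]<\infty$. This sum is also finite for $0\le s<\gamma$, since $\phi<1$ on $(0,\gamma)$ and $D_i\le1$ for $i<T$. Letting $n\to\infty$ in \eqref{e:dynkin} with $S=\tau$ gives \eqref{e:mellin}. By \eqref{e:cut},
\[
\hat\phi(s)\le2N^{1-s}\sum_i\E[D_i^{1-s};T>i]<\infty\qquad(s<\gamma+1).
\]
In particular $\ln D_\tau$ is integrable.

If $L>0$, then $\E\tau\le\E T<\infty$, and Wald's identity gives $\hat L=L\,\E\tau$. Let $\tilde\PP$ be the law of the same system with $p_0$ replaced by $p_0N^{-\gamma}$. It has density $D_n^{-\gamma}$ on the first $n$ symbols, and its Lyapunov exponent is $-\phi'(\gamma)<0$. So $\hat\phi(\gamma)=\tilde\PP(\tau<\infty)<1$ by the first claim.

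If $L=0$, then $\ln D_n$ is a martingale, so $\hat L=\lim_n\E[-\ln D_n;\tau>n]$. The integrand is nonnegative. By optional stopping and \eqref{e:cut}, for $n\ge u$,
\begin{align*}
\E[-\ln D_n;\tau>n\mid C_u]&\ge u\ln M-\E\big[\,|\ln D_{\tau-1}|\;\big|\;C_u\big]\\
&\ge u\ln M-C\sum_{i\ge u}\E[D_i^{1/2};T>i\mid C_u].
\end{align*}
The last sum is at most $\sqrt N/(\phi(-1/2)-1)$, by \eqref{e:dynkin} started at time $u$. Taking $u$ large shows that $\hat L>0$.
\end{proof}

\subsection{Random densities}
From here to the end of the section, $L\ge0$. By Lemma~\ref{l:induce} and convexity we can fix $s\in(0,1]$ with $\hat\phi(s)<1$. For $L>0$ we take $s=\min\{\gamma,1\}$.

Let $\mathcal L_w\rho(x)=D_w^{-1}\sum_{f_w(x')=x}\rho(x')$ be the transfer operator of a word $w$. Let $V(\rho)$ be the variation on $\mathbb R$ of a right continuous probability density $\rho$, extended by zero. Then $\sup\rho\le V(\rho)$. For an interval $I$, the number $V(\rho1_I)$ is at most $V(\rho)$, and also at most $2\operatorname{var}_I\rho+2/\lambda(I)$. Summing over the $n_w$ intervals of continuity of $f_w$ gives the Lasota--Yorke inequalities
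\begin{equation}\label{e:LY}
V(\mathcal L_w\rho)\le2D_w^{-1}V(\rho)+C_w,\qquad V(\mathcal L_w\rho)\le n_wD_w^{-1}V(\rho).
\end{equation}
Their use for random maps is classical \cite{Pel,Buz}.

\begin{proposition}\label{p:hat}
The chain $(z_{\tau_k})_k$ has an ergodic stationary probability measure $\hat m$ with density $\E[\hat\rho(x)\hat\rho(y)]$, where $\hat\rho$ is a random probability density with $\E V(\hat\rho)^s<\infty$. Moreover $\hat m\ge c\lambda$.
\end{proposition}

\begin{proof}
Let $\rho_k$ be the image of a density $\rho$ of bounded variation under the first $k$ blocks. Use the first inequality in \eqref{e:LY} when $\tau_k\le n$ and the second one otherwise. This gives
\[
\E V(\rho_k)^s\le\big(2\hat\phi(s)^k+N^k\,\E[D_{\tau_k}^{-s};\tau_k>n]\big)V(\rho)^s+C_n .
\]
Choosing first $k$ and then $n$ large makes the coefficient less than $1/2$. Iterating shows that $\sup_j\E V(\rho_j)^s<\infty$. The chain $(\rho_j)$ is Feller on the space of densities with the $L^1$ metric, and the sets $\{V\le B\}$ are compact. By the Krylov--Bogolyubov argument it has a stationary law with $\E V(\hat\rho)^s<\infty$. This defines a stationary measure $\hat m$.

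Comparison of Riemann sums with the integral gives $|\mathcal L_0^l\rho-1|\le N^{-l}V(\rho)$. So $\hat\rho\ge1/2$ everywhere with positive probability, and $\hat m\ge c\lambda$.

Let $\rho,\rho'$ have bounded variation. By Fatou's lemma there is almost surely a $B$ such that $V(\rho_j)+V(\rho'_j)\le B$ infinitely often. For every $l$, one of these times is almost surely followed by $l$ zeros. The nonincreasing sequence $\|\rho_j-\rho'_j\|_1$ therefore has a limit that is at most $BN^{-l}$ for all $l$, so it tends to $0$.

Comparing with $\hat\rho$, we see that the law of $z_{\tau_k}$ tends to $\hat m$ in total variation whenever $z_0$ has a density $\rho(x)\rho'(y)$. Convex combinations of such products are dense among all densities. So $\hat m$ is the only absolutely continuous stationary probability measure of the chain, and hence it is ergodic.
\end{proof}

\subsection{The stationary measure}
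Let $z_0$ have law $\hat m$ and define
\[
m^{(2)}(A)=\hat L^{-1}\,\E\sum_{0\le n<\tau}1_A(z_n).
\]
Since $d_n=D_nd_0$ for $n<\tau$, every measurable $\psi\ge0$ satisfies
\begin{equation}\label{e:conv}
\int\psi(|y-x|)\,dm^{(2)}=\hat L^{-1}\iint\psi(t|y-x|)\,dG(t)\,d\hat m(x,y).
\end{equation}

\begin{theorem}\label{t:exist}
Up to a scalar, $m^{(2)}$ is the only absolutely continuous $\sigma$-finite stationary measure. It satisfies $m^{(2)}\ge c\lambda$ and \eqref{e:ratio}.
\end{theorem}

\begin{proof}
The measure is stationary because $z_\tau$ and $z_0$ have the same law. It is absolutely continuous and dominates $\hat m/\hat L$. It is finite outside each $\Delta_\eps$, by \eqref{e:conv} with $\psi(t)=t$.

Let $\sigma$ be the shift on $\Sigma$. The skew product $\hat F(\omega,z)=(\sigma^\tau\omega,z_\tau)$ is ergodic for $\nu\times\hat m$, by Proposition~\ref{p:hat} and \cite[Theorem I.2.1]{Kif}. Its orbits are subsequences of orbits of $F(\omega,z)=(\sigma\omega,z_1)$. So almost every $F$-orbit visits any set of positive $\nu\times\lambda$-measure infinitely often. Thus $F$ is conservative and ergodic, and uniqueness follows from \cite[Theorem 1.5.6]{Aar}.

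For integrable $\varphi\ge0$, Birkhoff's theorem for $\hat F$ gives
\[
\frac1k\sum_{i<\tau_k}\varphi(z_i)\to\hat L\int\varphi\,dm^{(2)}.
\]
For $\tau_k\le n<\tau_{k+1}$ we have $D_n\le D_{\tau_k}$. Hence $\max_{i\le n}\ln D_i=\max_{j\le k}\ln D_{\tau_j}\sim k\hat L$, and \eqref{e:ratio} follows.
\end{proof}

\section{Two-point dynamics}\label{s:2point}

We prove the three parts of Theorem~\ref{t:main} in turn.

\subsection{$L<0$ (Synchronization)}
By Lemma~\ref{l:induce} there is almost surely a last finite $\tau_k$. For $n\ge\tau_k$ the set $f^n_\omega([0,1))$ has diameter at most $D_n/D_{\tau_k}$, which tends to $0$. So stationary probability measures live on $\Delta$. As $p_0<p_c\le p_*$, Corollary~\ref{c:onepoint} completes the proof of part (i).

\subsection{$L=0$ (Intermittency)}
Here $\phi'(0)=0$ and $\phi''(0)=\E(\ln D_1)^2=\ln M\ln N$, while $\hat\phi'(0)=-\hat L$. By \eqref{e:conv} and \eqref{e:mellin}, as $s\downarrow0$,
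\[
\int|y-x|^s\,dm^{(2)}=\frac{\hat\phi(-s)-1}{\hat L\,(\phi(-s)-1)}\int|y-x|^s\,d\hat m\sim\frac{2}{s\ln M\ln N}.
\]
The left side is the Laplace transform of the distribution of $-\ln|y-x|$. Karamata's Tauberian theorem \cite[XIII.5]{Fel} gives the asymptotics in part (ii). The limit law follows from \eqref{e:ratio}, since $n^{-1/2}\max_{i\le n}\ln D_i$ converges in law to $\sqrt{\ln M\ln N}\,|Z|$ by \cite{EK}.

\subsection{$L>0$ (Divergence)}
The mass of $m^{(2)}$ is $\E\tau/\hat L=1/L$. We first determine $G$ near $0$, by the change of measure that is familiar from \cite{Gol}.

\begin{lemma}\label{l:G}
We have $G((0,\eps))\le C\eps^\gamma$ for all $\eps>0$, and $G((0,\eps))\ge c\eps^\gamma$ for $\eps\le1$. If $M,N$ are multiplicatively independent, then $\eps^{-\gamma}G((0,\eps))$ converges as $\eps\to0$.
\end{lemma}

\begin{proof}
Put $U(\eps)=\sum_n\PP(D_n<\eps)$, so that $G((0,\eps))=U(\eps)-\E\,U(\eps/D_\tau)$. With $\tilde\PP$ as in the proof of Lemma~\ref{l:induce},
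\[
\eps^{-\gamma}U(\eps)=\tilde\E\sum_n(D_n/\eps)^\gamma1_{D_n<\eps}.
\]
Under $\tilde\PP$ the walk $-\ln D_n$ has positive drift $\phi'(\gamma)$, so this expression is bounded. For multiplicatively independent $M,N$ the walk is nonarithmetic, and the expression tends to $1/(\gamma\phi'(\gamma))$ by the renewal theorem \cite[XI.9]{Fel}. Dominated convergence then gives $\eps^{-\gamma}G((0,\eps))\to(1-\hat\phi(\gamma))/(\gamma\phi'(\gamma))$.

The displayed formula also holds for $G((0,\eps))$ if the sum is restricted to $n<\tau$. Keeping only the first $n$ with $D_n<\eps$ gives the lower bound $M^{-\gamma}\tilde\PP(\tau=\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Let $\gamma<1$. Any probability density $\rho$ satisfies $\int\rho(y)|y-x|^{-\gamma}dy\le C(\sup\rho)^\gamma$. So $\int|y-x|^{-\gamma}d\hat m<\infty$ by Proposition~\ref{p:hat}. By \eqref{e:conv},
\[
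\E\tau\cdot\mu^{(2)}(\Delta_\eps)=\int G\big((0,\eps/|y-x|)\big)\,d\hat m,
\]
and Lemma~\ref{l:G} with dominated convergence gives the claims on $\Delta_\eps$.

Let $\gamma\ge1$. Then $\E\|\hat\rho\|_2^2\le\E V(\hat\rho)<\infty$. So under $\hat m$ the difference $y-x$ has the bounded continuous density $t\mapsto\E\int\hat\rho(x)\hat\rho(x+t)\,dx$, which is positive at $0$. Hence $\psi(t)=\hat m(\Delta_t)/t$ is bounded, is at most $1/t$, and has a limit $\psi(0+)>0$. With $d\tilde G=t^{-1}dG$,
\[
\E\tau\cdot\eps^{-1}\mu^{(2)}(\Delta_\eps)=\int\psi(\eps/t)\,d\tilde G(t).
\]
If $\gamma>1$, then $\tilde G$ is finite and the integral converges to a positive limit.

If $\gamma=1$, then \eqref{e:mellin} gives $\int t^sd\tilde G\sim c_0/s$ as $s\downarrow0$, where $c_0=(1-\hat\phi(1))/\phi'(1)>0$. By Karamata's theorem, $\tilde G([t,1])\sim c_0\ln(1/t)$. Fix a small $\delta>0$. The range $t<\eps$ contributes $O(1)$ to the integral, by Lemma~\ref{l:G}. The range $\eps\le t<\eps^{1-\delta}$ contributes $O(\delta\ln(1/\eps))$. The rest is asymptotic to $(1-\delta)c_0\psi(0+)\ln(1/\eps)$. Now let $\delta\to0$.

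For $\gamma\le1$ these asymptotics rule out a bounded density. For $\gamma>1$ let $\rho_n$ be the density of $(f^n_\omega)_*\lambda$ and put $B_n=\sup_x\E[\rho_n(x)V(\rho_n)]<\infty$. For every $x$ we have $\E[\rho_n(x)\mid\eta]=1$. Let $w=\omega_n\cdots\omega_{n+k-1}$. By \eqref{e:LY} and independence,
\[
\E[\rho_{n+k}(x)V(\rho_{n+k})]\le2B_n\,\E[D_w^{-1}\mathcal L_w1(x)]+C_k=2\phi(1)^kB_n+C_k .
\]
Since $\phi(1)<1$, the sequence $B_n$ is bounded. So the densities $\E[\rho_n(x)\rho_n(y)]\le B_n$ are uniformly bounded. A weak-$*$ limit of their Ces\`aro means is a bounded stationary density, and by uniqueness it is that of $\mu^{(2)}$.
\end{proof}

\section{Rigidity}\label{s:rigid}

In this section $L>0$. Fix a prime $\pi$ that attains $p_*$ and write $v=v_\pi$. Then $v(M)\ge1$, and $\E v(D_1)$ has the sign of $p_0-p_*$.

\subsection{Exchanging expansions and contractions}

\begin{lemma}\label{l:swap}
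For $\delta>0$ there is a word $w$ with the following property. If $|y-x|\ge\delta$, then there is a word $w'$ of the same length such that $D_{w'}=D_w$, $f_{w'}(x)=f_w(x)$, and $f_w(y)-f_{w'}(y)$ is a rational number of negative valuation.
\end{lemma}

\begin{proof}
Choose $a,b$ with $N^a\delta\ge1$ and $2^b\ge N^a$. Let $w=1^b0^a$, so that $f_w(t)=N^at/M^b\pmod1$. Let $w'$ consist of $a$ zeros followed by the $b$ contractions whose composition is $t\mapsto(t+i)/M^b$, where $i\equiv\lfloor N^ax\rfloor\pmod{M^b}$. Then $f_{w'}(x)=f_w(x)$ and
\[
f_w(y)-f_{w'}(y)\equiv j/M^b\pmod1,\qquad j=\lfloor N^ay\rfloor-\lfloor N^ax\rfloor .
\]
As $0<|j|<2^b$, we have $v(j)<b\le v(M^b)$.
\end{proof}

\subsection{Stationary measures}
Let $p_0\le p_*$. Let $m$ be a stationary probability measure with $m(\Delta)=0$, and let $z_0$ have law $m$. By Corollary~\ref{c:onepoint} both marginals of $m$ equal $\lambda$, and we write $m=\int\delta_x\times m_x\,dx$.

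The aim is to show that $m$ is not singular. The idea is that $m_{x_n}$ is essentially an average of convolutions, in which one factor is a magnified piece of $m_{x_0}$ and the other is the noise from Lemma~\ref{l:swap}. Stationarity forbids a gain of entropy. This forces many magnified pieces to be almost uniform.

Here $\log$ is to base $2$. We write $H_K(X\mid\cdot)$ for the conditional Shannon entropy of $\lfloor2^KX\rfloor$, and $H_K(\mu)$ for the corresponding entropy of a measure $\mu$. For $i\in\Z$, the \emph{level $i$ component} of $\mu$ at $y$ is the restriction of $\mu$ to the dyadic interval of length $2^{-i}$ containing $y$, normalized and rescaled to $[0,1)$. A probability measure $\mu$ on $[0,1]$ is \emph{$(\eps,q)$-uniform} if $H_q(\mu)>(1-\eps)q$, and \emph{$(\eps,q)$-atomic} if $H_q(\mu)<\eps q$.

\begin{theorem}[{Hochman \cite[Theorems 2.7 and 4.11]{Hoc}}]\label{t:hoch}
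For $\eps>0$ and $q\in\mathbb N$ there is a $\delta>0$ such that the following holds for all large $K$. Let $\mu_1,\mu_2$ be probability measures on $[0,1]$ with $H_K(\mu_1*\mu_2)<H_K(\mu_1)+\delta K$. Then there are disjoint sets $I_1,I_2\subset\{1,\dots,K\}$ with $|I_1\cup I_2|>(1-\eps)K$ such that:
\begin{itemize}
\item for $i\in I_1$, the level $i$ component of $\mu_1$ is $(\eps,q)$-uniform at a set of points of $\mu_1$-measure larger than $1-\eps$;
\item for $i\in I_2$, the level $i$ component of $\mu_2$ is $(\eps,q)$-atomic at a set of points of $\mu_2$-measure larger than $1-\eps$.
\end{itemize}
\end{theorem}

The mean $H_q$-entropy of the level $i$ components of $\mu_2$ is $H_{i+q}(\mu_2)-H_i(\mu_2)$. Summing over $i$ shows that, in the situation of the theorem,
\begin{equation}\label{e:I1}
H_K(\mu_2)\le|I_1|+3\eps K+O(q).
\end{equation}

\begin{lemma}\label{l:noise}
There is a $c_1>0$ such that for all large $K$ and all $n\ge n(K)$,
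\[
H_K(y_n\mid z_0,x_n,D_n)\ge c_1K.
\]
\end{lemma}

\begin{proof}
It suffices to find one such $n$ for each large $K$. For larger times we can then condition on all but the last $n$ symbols and use stationarity.

Choose $\delta$ with $m(|y-x|\ge\delta)>0$. Let $w$, of length $l$, be given by Lemma~\ref{l:swap}. Take $n=kl$ and cut $\omega$ into words $W_1,\dots,W_k$ of length $l$. Let $\mathcal H$ be generated by $z_0$ and the pairs $(x_{il},D_{il})$, $i\le k$. Put $u_t=y_t-D_ty_0\in Q_t^{-1}\Z$. Let $\xi_i$ be the class of $u_{il}$ modulo the rationals of nonnegative valuation.

An expanding step has translation part in $\Z$, and a contracting step has translation part in $M^{-1}\Z$. Therefore
\begin{equation}\label{e:recover}
u_n/D_{t,n}-u_t\in\sum_{t\le t'\le n}\Z/D_{t,t'} .
\end{equation}
Let $C_i$ be the event that $v(D_{il,t'})\le0$ for all $il\le t'\le n$, however the symbols are reordered inside each of $W_{i+1},\dots,W_k$. This event is $\mathcal H$-measurable and independent of $\F_{il}$. On $C_i$, the class $\xi_i$ is determined by $y_n$ and $\mathcal H$, because of \eqref{e:recover}.

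Reordering raises the walk $v(D_t)$ by at most $l\,v(N)$. A bounded number of initial contractions compensates for this, so $\PP(C_i)\ge c\,\PP(\max_{t\le n}v(D_t)\le0)$. This is at least $c$ if $p_0<p_*$, and at least $cn^{-1/2}$ if $p_0=p_*$ \cite[XII.7]{Fel}.

Given $\mathcal H$ and $W_1,\dots,W_{i-1}$, the word $W_i$ has its original law conditioned on the values of $x_{il}$ and $D_{il}$. Suppose that $|d_{(i-1)l}|\ge\delta$ and that these values are the ones produced by $w$. Then $w$ and $w'$ both have conditional probability at least $c$, and they give different $\xi_i$. The chain rule, applied to the variables $\xi_i$ on the events $C_i$, yields
\[
H(y_n\mid\mathcal H)\ge c\sum_{i\le k}\PP\big(|d_{(i-1)l}|\ge\delta,\ W_i=w,\ C_i\big)\ge\begin{cases}cn,&p_0<p_*,\\ c\sqrt n,&p_0=p_*.\end{cases}
\]

The integer $Q_n$ divides $M^n$, so it takes $n^{O(1)}$ values. Given $\mathcal H$ and $Q_n$, an interval of length $2^{-K}$ contains at most $\lceil2^{-K}Q_n\rceil$ possible values of $y_n$. Hence
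\[
H_K(y_n\mid\mathcal H)\ge H(y_n\mid\mathcal H)-\E(\log Q_n-K)^+-O(\log n).
\]
If $p_0<p_*$, take the largest $n=kl$ with $M^n\le2^K$. If $p_0=p_*$, all the walks $-v_{\pi'}(D_t)$ have nonpositive mean. Then \eqref{e:Q} and Doob's inequality give $\E(\log Q_n)^2\le Cn$, so the middle term is at most $Cn/K$. In this case take $n$ close to $\kappa K^2$, with a small constant $\kappa$. Finally, $z_0,x_n,D_n$ are $\mathcal H$-measurable, and the lemma follows.
\end{proof}

Put $r_n=\lceil\log D_n\rceil$ and $B=\lceil\log N\rceil$, so that $r_{n+1}-r_n\le B$. Let $I_{n,s}$ be the dyadic interval of level $r_n+s$ containing $y_0$. Let $E_{n,s}$ be the event that $f^n_\omega$ is affine on $I_{n,s}\cap[0,1)$. Let $g(i)=g_{\eps,q}(i)$ be the $m$-measure of the set of $(x,y)$ for which the level $i$ component of $m_x$ at $y$ is $(\eps,q)$-uniform.

\begin{lemma}\label{l:sing}
We have $\PP(E_{n,s})\to1$ as $s\to\infty$, uniformly in $n$. If $m$ is singular, then for each $\kappa>0$ there are $s_0$ and $q$ such that, for all small $\eps$,
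\[
\E\,g_{\eps,q}(r_n+s)\le\kappa\qquad\text{for all }n\text{ and }s_0\le s<s_0+B.
\]
\end{lemma}

\begin{proof}
If $E_{n,s}$ fails, then some $y_t$ with $t<n$ is within $2^{-s}/D_{t,n}$ of $\mathcal C$. By Lemma~\ref{l:unif} and time reversal, this has probability at most $\E\min\{1,2N2^{-s}\sum_{t\ge1}D_t^{-1}\}$. The series converges almost surely, which proves the first claim.

Let $Y\subset[0,1)^2$ be a compact Lebesgue null set with $m(Y)>1-\kappa/4$, and let $Y_q$ be its closed $2^{-q}$-neighborhood. Condition on $\omega$, $x_0$ and $I_{n,s}$, and suppose that $E_{n,s}$ holds. Divide $I_{n,s}$ into $2^q$ equal cells. Their affine images are disjoint and have lengths between $2^{-s-1-q}$ and $2^{-q}$. So the proportion of cells containing a point $y$ with $(x_n,f^n_\omega(y))\in Y$ is at most $2^{s+1}\lambda\{t\,;\,(x_n,t)\in Y_q\}$.

If the component is $(\eps,q)$-uniform, then by Pinsker's inequality the conditional probability of these cells exceeds their proportion by at most $\sqrt{\eps q}$. Since $x_n$ has law $\lambda$ and $z_n$ has law $m$, we obtain
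\[
\E g(r_n+s)\le\PP(E_{n,s}^c)+\kappa/4+2^{s+1}\lambda(Y_q)+\sqrt{\eps q}.
\]
Now choose $s_0$, then $q$, then $\eps$.
\end{proof}

\begin{theorem}\label{t:class}
Suppose $L>0$ and $p_0\le p_*$. Then every stationary probability measure is a convex combination of $\lambda_\Delta$ and $\mu^{(2)}$.
\end{theorem}

\begin{proof}
The Markov operator preserves total mass, absolute continuity, and the property of living on $\Delta$. So the absolutely continuous part of a stationary probability measure, its part on $\Delta$, and the remainder are each stationary. The first two are multiples of $\mu^{(2)}$ and $\lambda_\Delta$, by Theorem~\ref{t:exist} and Corollary~\ref{c:onepoint}. It remains to derive a contradiction from a singular stationary probability measure $m$ with $m(\Delta)=0$.

Put $\chi=L/\ln2$ and take $\kappa>0$ with $3B\kappa/\chi<c_1^2/18$. Fix $s_0$, $q$ and $\eps\le c_1/24$ as in Lemma~\ref{l:sing}, and then $\delta$ as in Theorem~\ref{t:hoch}.

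\smallskip\noindent{\sc Choice of scales.}
The function $h(r)=H_r(y_0\mid x_0)$ is nondecreasing and $1$-Lipschitz on $\Z$, and it vanishes for $r\le0$. Let $\alpha=\liminf_{r\to\infty}h(r)/r$, and let $K\to\infty$ along a sequence with $h(K)=\alpha K+o(K)$. Put $s=\lfloor\sqrt K\rfloor$ and $k=\lfloor K/\chi\rfloor$.

By Fatou's lemma, $\liminf_n\E h(r_n)/n\ge\alpha\chi$. So there is an $n\ge n(K)$ with $\E h(r_{n+k})-\E h(r_n)\ge\alpha\chi k-1$. Fix it and put $r=r_n+s$. Since $\E|r_{n+k}-r_n-K|=O(\sqrt K)$,
\begin{equation}\label{e:incr}
\E[h(r+K)-h(r)]\ge h(K)-o(K).
\end{equation}

\smallskip\noindent{\sc A convolution without gain of entropy.}
Let $u$ be the left endpoint of $I_{n,s}$ and put
\[
\theta=2^r/D_n\in[2^s,2^{s+1}),\qquad X=2^r(y_0-u),\qquad A=\theta f^n_\omega(u).
\]
On $E_{n,s}$, which has probability $1-o(1)$, we have $A+X=\theta y_n$. Let $\mathcal G$ be generated by $x_0,u,D_n,x_n$ and $\lfloor A\rfloor$.

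Given $(\omega,x_0,u)$, the variable $A$ is constant. The law of $X$ is then the level $r$ component $\mu_1$ of $m_{x_0}$ at $y_0$, which is $\mathcal G$-measurable. So $X$ and $A$ are independent given $\mathcal G$. Let $\mu_2$ be the conditional law of $A-\lfloor A\rfloor$ given $\mathcal G$. By \eqref{e:incr},
\[
\E H_K(\mu_1)\ge h(K)-o(K).
\]

Given $\mathcal G$, the variable $\lfloor2^K(A+X)\rfloor$ has at most $2^{K+1}$ values. On $E_{n,s}$ at most $2^{s+2}$ of them are compatible with $\lfloor2^Ky_n\rfloor$. Hence
\[
\E H_K(\mu_1*\mu_2)\le H_K(y_n\mid x_n)+s+O(1)+(K+1)\PP(E_{n,s}^c)=h(K)+o(K).
\]
Similarly, on $E_{n,s}$ the data $z_0,D_n,\lfloor2^KA\rfloor$ leave at most two values for $\lfloor2^Ky_n\rfloor$. Also, $\lfloor A\rfloor$ has at most $2^{s+1}$ values. So Lemma~\ref{l:noise} gives
\[
\E H_K(\mu_2)\ge H_K(A\mid z_0,x_n,D_n)-s-1\ge c_1K-o(K).
\]

The gain $H_K(\mu_1*\mu_2)-H_K(\mu_1)$ is at least $-O(1)$, and its mean is at most $o(K)$. Also $H_K(\mu_2)\le K$. So for large $K$, with probability at least $c_1/3$, the gain is less than $\delta K$ and $H_K(\mu_2)\ge c_1K/2$. On this event Theorem~\ref{t:hoch} and \eqref{e:I1} give $|I_1|\ge c_1K/3$. Level $i$ components of $\mu_1$ are level $r+i$ components of $m_{x_0}$, and $r$ is independent of $z_0$. Therefore
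\begin{equation}\label{e:many}
\E\sum_{i=1}^Kg(r+i)\ge c_1^2K/18 .
\end{equation}

\smallskip\noindent{\sc The contradiction.}
Every integer in $[r_n+s_0,\,r_{n+3k}+s_0)$ has the form $r_t+s_0+e$ with $n\le t<n+3k$ and $0\le e<B$. With probability $1-o(1)$ this range contains $r+1,\dots,r+K$. By Lemma~\ref{l:sing}, the left side of \eqref{e:many} is thus at most $3kB\kappa+o(K)$. This contradicts the choice of $\kappa$.
\end{proof}

\subsection{Individual orbits}
Define integers $j_t$ by $d_t=D_{t-1,t}d_{t-1}-j_t$, and call $t$ a \emph{wrap time} if $j_t\ne0$. We have $|j_t|<N$. A wrap at time $t$ requires that $\omega_{t-1}=0$ and that a point of $\mathcal C$ lies between $x_{t-1}$ and $y_{t-1}$. Iterating the definition gives
\begin{equation}\label{e:J}
d_t=D_t(d_0-J_t),\qquad J_t=\sum_{1\le u\le t}j_u/D_u\in N^{-t}\Z .
\end{equation}
In particular, orbits can merge only if $d_0\in\Z[1/N]$.

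A wrap can throw a pair arbitrarily close to the diagonal. The next estimate shows that this is rare, and it is proved in Appendix~\ref{s:A}. Put $C_0=4\ln(MN)$.

\begin{proposition}\label{p:deep}
Suppose $p_c<p_0<p_*$. There are $C,c>0$ such that for all $z_0$ and all $k\ge1$,
\[
\PP\big(|d_n|\le e^{-C_0k}\text{ for some wrap time }n\in[k,2k]\big)\le\beta_k:=Ck^{-c}.
\]
\end{proposition}

\begin{theorem}\label{t:orbit}
Suppose $p_c<p_0<p_*$ and let $x,y\in[0,1)$. Almost surely, either $d_n=0$ for some $n$, or $\frac1n\sum_{i<n}\delta_{z_i}\to\mu^{(2)}$ weakly.
\end{theorem}

\begin{proof}
We start with Breiman's argument \cite{Bre}. For continuous $\varphi$ on $[0,1]^2$ and $k\ge1$, the averages over $t$ of $\varphi(z_{t+k})-\E[\varphi(z_{t+k})\mid\F_t]$ tend to $0$ almost surely. By Corollary~\ref{c:onepoint}, all limit points of the empirical measures then have marginals $\lambda$. So they do not charge the boundary or the lines of discontinuity, and the case $k=1$ shows that they are stationary. By Theorem~\ref{t:class} it remains to prove the following: if the orbits never merge, then the upper density of $\{t\,;\,|d_t|<\eps\}$ tends to $0$ with $\eps$.

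Let $k$ run over the powers of two. For $i\ge0$ let $A_{k,i}\in\F_{(i+2)k}$ be the event that $|d_n|\le e^{-C_0k}$ for some wrap time $n\in[(i+1)k,(i+2)k]$. By Proposition~\ref{p:deep}, $\PP(A_{k,i}\mid\F_{ik})\le\beta_k$. Along the even $i$, and along the odd $i$, the indicators are therefore dominated by independent Bernoulli variables with mean $\beta_k$. The maximal ergodic inequality shows that, outside an event of probability $2\sqrt{\beta_k}$,
\begin{equation}\label{e:freq}
\#\{i<I\,;\,A_{k,i}\text{ occurs}\}\le I\sqrt{\beta_k}\qquad\text{for all }I\ge1.
\end{equation}
By the Borel--Cantelli lemma, \eqref{e:freq} almost surely holds for all large $k$. In particular only finitely many $A_{k,0}$ occur.

Let $k_0$ be a large power of two. Call $t$ \emph{regular} if $\ln D_{u,t}\ge L(t-u)/2-k_0$ for all $u\le t$. By the ergodic theorem for the two-sided shift, the upper density of irregular times tends to $0$ as $k_0\to\infty$.

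Let $t$ be regular with $|d_t|<e^{-(C_0+1)k_0}$. Let $n\le t$ be the last wrap time, with $n=0$ if there is none. Then
\[
|d_n|=|d_t|/D_{n,t}\le\exp\big(-C_0k_0-L(t-n)/2\big).
\]
Let $k\ge k_0$ be the largest power of two with $C_0k\le C_0k_0+L(t-n)/2$. Then $|d_n|\le e^{-C_0k}$ and $t-n<4C_0k/L$.

If $1\le n<k$, then $A_{k',0}$ occurs for the power of two with $k'\le n<2k'$. So the case $n<k$ involves only finitely many $n$. Each of them accounts for finitely many $t$, because $d_n\ne0$ and $D_{n,t}\to\infty$.

If $n\ge k$, then $A_{k,i}$ occurs for $i=\lfloor n/k\rfloor-1$, and $t$ lies in an interval of length $Ck$ that starts at $(i+1)k$. By \eqref{e:freq}, such times $t$ have upper density at most $C\sum_{k\ge k_0}\sqrt{\beta_k}$. This tends to $0$ as $k_0\to\infty$.
\end{proof}

\subsection{Sharpness of the threshold}
The next proposition completes the proof of Theorem~\ref{t:main2}.

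\begin{proposition}
If $p_0>p_*$, then there are infinitely many mutually singular atomic stationary probability measures off $\Delta$. If $p_0\ge p_*$, then there is an irrational $y$ such that, for $z_0=(0,y)$, the empirical measures almost surely have a limit point supported on the diagonal.
\end{proposition}

\begin{proof}
Let $p_0>p_*$. By \eqref{e:Q} the laws of the $Q_n$ are tight on $\mathbb N$. Start at $(0,1/q)$, with $q$ a prime not dividing $MN$. Then $z_n\in(qQ_n)^{-1}\Z^2$ and $v_q(d_n)=-1$. So the laws of the $z_n$ are tight on a countable discrete set, and a limit of their Ces\`aro means is stationary. These sets are disjoint from $\Delta$, and disjoint from each other for different $q$.

Let $p_0\ge p_*$, so that $v(N)>0$. Every prime $\pi'$ satisfies $v_{\pi'}(M)v(N)\le v(M)v_{\pi'}(N)$. Hence a number $N^aM^{-b}$ with $a\in\Z$ and $b\ge0$ is an integer as soon as its valuation $v$ is nonnegative. The walk $v(D_n)$ is unbounded above. If $d_0\in N^{-k}\Z$, then at a time when this walk has a record value that is at least $v(N^k)$, formula \eqref{e:J} gives $d_n\in\Z$, so $d_n=0$. Thus all pairs with $d_0\in\Z[1/N]$ merge almost surely.

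We construct $y=\sum_iN^{-k_i}$ inductively, with $k_1=1$ and partial sums $y^{(i)}$. Choose $n_i$ so that the orbits of $0$ and $y^{(i)}$ have merged by time $n_i$ with probability at least $1-2^{-i}$. All $f^t_\omega$ are right continuous. So we can choose $k_{i+1}>2k_i$ large enough to ensure that $|f^t_\omega(y)-f^t_\omega(y^{(i)})|<1/i$ for all $\omega$ and all $t\le in_i$. Then $y$ is irrational. Almost surely, for all large $i$, we have $|d_t|<1/i$ for $n_i\le t\le in_i$.
\end{proof}

\section{Final remarks}

\subsection{Rigidity at zero Lyapunov exponent}
For $L=0$, Theorem~\ref{t:main} gives uniqueness among absolutely continuous measures and describes almost every pair. We have not proved an analogue of Theorem~\ref{t:main2} in this case. For multiplicatively independent $M,N$, is every locally finite stationary measure off $\Delta$ a multiple of $m^{(2)}$? An expansion by $2^K$ now takes a time of order $K^2$. The denominators then grow too fast for the proof of Lemma~\ref{l:noise}.

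\subsection{Beyond the threshold}
For $p_0>p_*$ and multiplicatively independent $M,N$ we do not classify the stationary measures. The denominators $Q_n$ stay tight in this range, so the source of entropy used above is lost. The problem then resembles Furstenberg's question on $\times2,\times3$ invariant measures.

\appendix
\section{Close returns to the diagonal}\label{s:A}

We prove Proposition~\ref{p:deep}. A very close return forces $J_n$ to equal one prescribed rational number. This is unlikely if there are many wraps, by Lemma~\ref{l:swap}. If there are few wraps, then a planar random walk has to hit a small and distant target. A similar dichotomy appears in Tao's work on the Collatz map \cite[Section 7]{Tao}.

\begin{proof}[Proof of Proposition~\ref{p:deep}]
We may take $k$ large. Suppose that $n\in[k,2k]$ is a wrap time with $|d_n|\le e^{-C_0k}$. By \eqref{e:J}, $|d_0-J_n|\le M^{-2k}N^{-4k}$. So $J_n$ equals the point $J^*$ of $N^{-2k}\Z$ nearest to $d_0$. Put $e_t=D_t(J^*-J_t)\in\mathbb Q$. Then
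\[
e_t=D_{t-1,t}e_{t-1}-j_t,\qquad e_n=0,\qquad|e_t-d_t|\le(MN)^{-2k}\quad(t\le2k).
\]
Let $R=\lceil\kappa\ln k\rceil$, with a small constant $\kappa$ that is fixed below.

\smallskip\noindent{\sc At least $R$ wraps up to time $n$.}
As $\Lambda:=-\E v(D_1)>0$, there is a $\theta>0$ with $\varrho=\E e^{\theta v(D_1)}<1$. Put $\Phi_t=\min\{1,e^{\theta v(e_t)}\}$, where $v(0)=\infty$. If $v(e_t)<0$, then $\Phi_{t+1}\le e^{\theta v(D_{t,t+1})}\Phi_t$, because $j_{t+1}$ is an integer. So in this case $\E[\Phi_{t+1}\mid\F_t]\le\varrho\Phi_t$. Otherwise $\Phi_t=1$. Hence $\Phi_t$ is a supermartingale.

Apply Lemma~\ref{l:swap} with $\delta=1/(N+1)$, and let $l$ be the length of $w$. If $|d_t|\ge\delta$, the words $w$ and $w'$ give values of $e_{t+l}$ whose difference has negative valuation. So one of the two values has negative valuation. Together with the previous paragraph this shows that
\[
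\E[\Phi_{t+l}\mid\F_t]\le(1-c)\Phi_t\qquad\text{whenever }|d_t|\ge\delta .
\]

Let $S_1$ be the first time with $|d_t|\ge\delta$, and let $S_{i+1}$ be the first such time $t\ge S_i+l$. By optional stopping,
\[
\PP(e_n=0\text{ for some }n\ge S_i)\le\E[\Phi_{S_i};S_i<\infty]\le(1-c)^{i-1}.
\]
A wrap at time $t$ forces $\max\{|d_{t-1}|,|d_t|\}\ge\delta$. So $R$ wraps imply that $S_i\le n$ for $i=\lceil R/(2l)\rceil$. The probability of this case is therefore at most $Ck^{-c\kappa}$.

\smallskip\noindent{\sc Fewer than $R$ wraps up to time $n$.}
Let $s_0=\lceil k^{1/20}\rceil$. Outside an event of probability $O(ke^{-cs_0})$ we have
\begin{align}
&\ln D_{t,t+s}\ge Ls/2,\quad v(D_{t,t+s})\le-\Lambda s/2&&(t\le2k,\ s\ge s_0),\label{e:R1}\\
&\operatorname{dist}(x_t,\mathcal C)\ge e^{-Ls_0/4}&&(s_0\le t\le2k).\label{e:R2}
\end{align}
For \eqref{e:R1} this is Hoeffding's inequality. For \eqref{e:R2} it is Lemma~\ref{l:unif}, since \eqref{e:R1} gives $Q_t\ge\pi^{\Lambda s_0/2}$. We assume both from now on.

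Let $t_1<t_2<\cdots$ be the wrap times, and let $t_0=0$. There is an $i<R$ with $t_{i+1}\le n$ and $t_{i+1}-t_i\ge k/R$. Put $t=t_{i+1}-1$. A point of $\mathcal C$ lies between $x_t$ and $y_t$, so \eqref{e:R2} gives $e^{-Ls_0/4}\le|d_t|<1$. In particular $e_t\neq0$. We claim that
\begin{equation}\label{e:claim}
|v(e_t)|\le k^{1/10}.
\end{equation}

Since $e_n=0$, we have $e_t=\sum_{t<u\le n}j_u/D_{t,u}$. For $s\ge s_0$ let $J'(s)$ be the part of this sum with $u\le t+s$. Then $J'(s)\ne0$. Indeed, if $t+s\ge n$, it equals $e_t$. Otherwise $d_{t+s}=D_{t,t+s}(d_t-J'(s))$, while $D_{t,t+s}|d_t|>1$ by \eqref{e:R1}. The integer $N^sJ'(s)$ has absolute value at most $sN^{s+1}M^s$. Hence $|v(J'(s))|\le C_1s$ for a constant $C_1$.

Fix an integer $B>\max\{1,2C_1/\Lambda\}$. One of the $R$ disjoint intervals $(t+s,t+Bs]$, with $s=s_0,Bs_0,\dots,B^{R-1}s_0$, contains no wrap time up to $n$. For this $s$, all nonzero terms of $e_t-J'(s)$ have valuation at least $\Lambda Bs/2>C_1s$, by \eqref{e:R1}. So $|v(e_t)|=|v(J'(s))|\le C_1B^Rs_0$. This gives \eqref{e:claim} if we take $\kappa\ln B<1/20$.

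Write $D_{t_i,t}=N^aM^{-b}$, where $a+b=t-t_i\ge k/R-1$. There are no wraps in $(t_i,t]$, so $d_t=D_{t_i,t}d_{t_i}$ and $e_t=D_{t_i,t}e_{t_i}$. Hence
\[
\big|a\ln N-b\ln M+\ln|d_{t_i}|\,\big|\le k^{1/10},\qquad\big|a\,v(N)-b\,v(M)+v(e_{t_i})\big|\le k^{1/10}.
\]
The two linear forms in $(a,b)$ are independent, because $p_*\ne p_c$. So $(a,b)$ belongs to a set of $O(k^{1/5})$ lattice points that is known at the stopping time $t_i$. The walk that counts expansions and contractions after time $t_i$ visits a given point $(a,b)$ with probability $O((a+b)^{-1/2})$. Summing over $i<R$, this case has probability $O(R^{3/2}k^{-3/10})$.
\end{proof}

\end{document}
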